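\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Ran}{\R_{\rm an}}
\newcommand{\Rae}{\R_{\rm an,exp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\tsum}{{\textstyle\sum}}

\begin{document}

\title[Arc-analytic functions]{Arc-analytic functions and o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

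\begin{abstract}
We show that every arc-analytic function definable in $\Rae$ has a subanalytic graph. In other polynomially bounded o-minimal structures an arc-analytic function can be locally unbounded, yet its analyticity is still detected by monomial curves. In general o-minimal structures this criterion fails as well.
\end{abstract}

\maketitle

A function $F$ on an open subset of $\R^n$ is {\it arc-analytic} if $F\circ\gamma$ is analytic for every real analytic arc $\gamma$ \cite{Kur88}. These functions are well understood when the graph is subanalytic. Then $F$ is continuous and, by a theorem of Bierstone and Milman, it is made analytic by finitely many local blow-ups \cite{BM90}. Building on this, Kucharz and Kurdyka proved that the analyticity of $F$ can be tested on singular curves \cite{KK22}, and Koll\'ar proved that the monomial curves $(t^{m_1},\dots,t^{m_n})$ are enough \cite{Kol23}.

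With no assumption on the graph, an arc-analytic function need not be subanalytic, or even continuous \cite{BMP91, Kur91}. The examples are built by infinite processes. One may therefore expect that the results above need only some tameness of $F$, and the standard notion of tameness is definability in an o-minimal structure \cite{Dri98}. In this direction, \cite{BMV15} extends the Bierstone--Milman theorem to solutions of quasianalytic equations. On the other hand, once $\exp$ is available, it is easy to define unbounded functions that are {\em continuous} at the origin along every analytic arc \cite{Dzh26}.

We determine how much of the theory survives for o-minimal functions. There are three cases. The first is the structure $\Rae$, generated by the restricted analytic functions and $\exp$. Here subanalyticity is automatic.

\begin{thm}\label{anexp.thm}
Let $F$ be an arc-analytic function on an open set $U\subset\R^n$ that is definable in $\Rae$. Then the graph of $F$ is subanalytic in $U\times\R$.
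\end{thm}

Thus the theorems of \cite{BM90, KK22, Kol23} all hold for such functions. Next, Koll\'ar's criterion extends to every polynomially bounded structure. The proof does not use resolution of singularities.

\begin{thm}\label{pb.thm}
Let $F$ be an arc-analytic function near $0\in\R^n$ that is definable in a polynomially bounded o-minimal structure. Then $F$ is analytic at the origin iff
$$
F(t^{m_1},\dots,t^{m_n})\in\R[[t^{m_1},\dots,t^{m_n}]]
\qtq{for all} 0<m_i\in\N.
\eqno{(\ref{pb.thm}.1)}
$$
\end{thm}

Finally, Theorem~\ref{anexp.thm} does not extend to all polynomially bounded structures, and Theorem~\ref{pb.thm} does not extend to all o-minimal ones.

\begin{thm}\label{ex.thm}
There are arc-analytic functions $F_1,F_2$ on $(-1,1)^2$, analytic outside the origin and unbounded in every neighborhood of it, such that
\begin{enumerate}
\item $F_1$ is definable in a polynomially bounded o-minimal structure, and
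\item $F_2$ is definable in an o-minimal structure and satisfies {\rm(\ref{pb.thm}.1)}.
\end{enumerate}
\end{thm}

An unbounded function cannot be made analytic by blow-ups. So the Bierstone--Milman theorem, on which the proof in \cite{Kol23} rests, is false in the setting of Theorem~\ref{pb.thm}. The function $F_2$ also shows that the hypothesis on the graph cannot be deleted from \cite[Thm.1]{Kol23}.

\begin{say}[Conventions]\label{conv.say}
All structures expand the real field, and $\Ran$ is the structure of globally subanalytic sets.

An arc-analytic function on a connected manifold is zero if it vanishes on a nonempty open set, or almost everywhere on such a set. To see this, restrict it to line segments in charts. We call this the {\it identity principle.}

Let $E$ be a model of an o-minimal theory. The definable closure $\dcl$ gives notions of independence, basis and dimension on $E$. Fix a basis $(z_i)$. Every $f\in E$ has the form $g(z)$, where $g$ is definable without parameters and, for each $r$, is $C^r$ near $z$. Set
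$$
df:=\tsum_i\,\partial_ig(z)\,dz_i\in\Omega_E:=\textstyle{\bigoplus}_iE\,dz_i.
$$
The chain rule holds, and the dimension of a tuple is the rank of its differentials. Exterior and Lie derivatives are given by the usual formulas.
\end{say}

\subsection*{Proof of Theorem~\ref{anexp.thm}}{\ }

We use two facts. Below $v$ is the valuation whose ring consists of the elements bounded by real numbers.

(\ref{anexp.thm}.1) If $E\subset E'$ are models of the theory of $\Ran$, then $\dim_\Q(vE'/vE)\leq\dim(E'/E)$ \cite[Sec.5]{Dri97}.

(\ref{anexp.thm}.2) Every function definable in $\Rae$ is piecewise a composite of $\exp$, $\log$ and functions definable in $\Ran$ \cite[4.7]{DMM94}.

Let $Q\subset U$ be a compact box and $q$ an ultrafilter of subanalytic subsets of $Q$. The space of these ultrafilters is compact, so it is enough to find $C\in q$ such that $F|_C$ is definable in $\Ran$.

Let $d$ be the least dimension of a member of $q$; we may assume that $d>0$. Choose an analytic cell $V\in q$ of dimension $d$. Some $d$ of the coordinates, call them $z_1,\dots,z_d$, identify $V$ with an open subset of $\R^d$. The germs along $q$ of $\Ran$-definable functions form a model $K$ of the theory of $\Ran$, with basis $z_1,\dots,z_d$. Choose positive, bounded $k_1,\dots,k_r\in K$ whose values form a $\Q$-basis of $vK$.

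The first step is to approach $q$ by curves. A subanalytic germ $\gamma:(0,\epsilon)\to V$ is called {\it good} if $F|_V$ is analytic near $\gamma(t)$ for small $t>0$, and every $(\partial_z^\alpha F)\circ\gamma$ is a convergent Laurent series.

\begin{lem}\label{ultra.lem}
There is an ultrafilter on the set of good germs with the following properties, where `almost every' refers to this ultrafilter.
\begin{enumerate}
\item Each $C\in q$ contains almost every $\gamma$.
\item Each nowhere dense, $\Rae$-definable $Z\subset V$ misses almost every $\gamma$.
\item For each $0\neq\lambda\in\R^r$ and almost every $\gamma$, the number $\sum\lambda_i\ord_t(k_i\circ\gamma)$ is nonzero. It is irrational if $\lambda\notin\Q^r$.
\end{enumerate}
\end{lem}

Proof. It suffices to find one good germ that works for a given $C$, a given $Z$ and finitely many $\lambda$. Shrink $C$ so that $C\subset V$ and the $k_i$ are positive and bounded on it.

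Apply uniformization, rectilinearization and local resolution \cite[0.1, 0.2, 4.4]{BM88} to the graph of $(k_1,\dots,k_r)$. We get that $C$ is a finite union of sets $\Phi(\Delta)$, where $\Phi:[-1,1]^d\to Q$ is analytic, $\Delta\subset(-1,1)^d$ is a quadrant, and each $k_i\circ\Phi$ agrees on $\Delta$ with a monomial $u^{\alpha_i}$ times a unit. One of these sets is in $q$. The corresponding quadrant is open, say $\Delta=(0,1)^d$, and the Jacobian of $z\circ\Phi$ is not identically zero. The $\alpha_i$ are linearly independent, since the $v(k_i)$ are.

For $w\in\N_{>0}^d$ and $c\in\Delta$ set $\gamma_c(t):=\Phi(c_1t^{w_1},\dots,c_dt^{w_d})$. The number in (3) is $\langle\sum\lambda_i\alpha_i,w\rangle$. So each $\lambda$ excludes only a proper subspace of $\Q^d$, and we fix a $w$ that is not excluded. The set $\{(t,c):0<t<1,\ \gamma_c(t)\in Z\}$ has dimension $\leq d$, hence $\gamma_c$ misses $Z$ for general $c$.

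The function $H(t,c):=F(\gamma_c(t))$ is analytic in each variable on $(-1,1)\times\Delta$. By the theorem of Siciak and B{\l}ocki \cite{Blo92}, the singular set of such a function projects to a pluripolar, hence null, subset of $\Delta$. So $H$ is analytic near $(0,c)$ for $c$ outside a null set. Now $\partial/\partial u_i=t^{-w_i}\partial/\partial c_i$, and the $\partial/\partial z_j$ are combinations of the $\partial/\partial u_i$ with meromorphic coefficients. Thus $\gamma_c$ is good for $c$ outside a null set. \qed

\medskip

Let $\mathcal H$ be the field of $\Rae$-definable functions on $V$, modulo equality along almost every $\gamma$. It contains $K$ by (\ref{ultra.lem}.1). By (\ref{ultra.lem}.2), the derivations $\partial_j:=\partial/\partial z_j$ act on $\mathcal H$, and their field of constants is $\R$. From now on $\dcl$, dimensions and differentials refer to $\Ran$. Set
$$
L:=\dcl\bigl(K,\ \partial_z^\alpha F:\alpha\in\N^d\bigr)\subset\mathcal H
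\qtq{and} l:=\dim(L/K).
$$
Our aim is to show that $l=0$.

By (\ref{anexp.thm}.2), $F$ lies in a field $E=\dcl(K,e_1,\dots,e_m)$ of the following kind. There are pairs $x_i$, $y_i=\exp x_i$, such that one member of the $i$th pair is in $\dcl(K,e_1,\dots,e_{i-1})$, and the other one, $e_i$, is not. The field $E$ is closed under the $\partial_j$, so $L\subset E$ and $l$ is finite. Extend $k_1,\dots,k_r$ to positive elements $k_1,\dots,k_s\in L$ whose values form a basis of $vL$. Then $s-r\leq l$ by (\ref{anexp.thm}.1).

The next lemma is a subanalytic version of an argument of Ax and of Rosenlicht--Singer \cite{Ax71, RS77}.

\begin{lem}\label{log.lem}
The vector space $M:=\{\mu\in\R^s:\sum\mu_i\log k_i\in L\}$ has dimension $\geq l$.
\end{lem}

Proof. Let $\Theta\subset\Omega_E$ be the space of forms that vanish on $\partial_1,\dots,\partial_d$, and let $\Omega'\subset\Omega_E$ be the $E$-span of $dL$. The closed forms $\theta_i:=dy_i/y_i-dx_i$ are a basis of $\Theta$, and $\dim(\Theta\cap\Omega')=l$.

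The Lie derivative along $\partial_j$ kills the $\theta_i$. It preserves $\Omega'$, since $\partial_jL\subset L$. So it acts on $\Theta\cap\Omega'$ by differentiating the coefficients of the $\theta_i$. A basis of $\Theta\cap\Omega'$ in reduced echelon form therefore has constant coefficients. This gives an $l$-dimensional space of vectors $\lambda\in\R^m$ such that $\theta_\lambda:=\sum\lambda_i\theta_i\in\Omega'$.

Choose positive $u_1,\dots,u_p\in E$ whose values form a basis of $vE/vL$. Each $y_i$ is a product of rational powers of the $k_j$, the $u_j$, and an $\epsilon_i$ with $v(\epsilon_i)=0$. Note that $\log\epsilon_i\in E$, with differential $d\epsilon_i/\epsilon_i$. Set $w:=\sum\lambda_i(x_i-\log\epsilon_i)\in E$. There are real vectors $\mu,\nu$, depending linearly on $\lambda$, such that
$$
w=\tsum\mu_j\log k_j+\tsum\nu_j\log u_j
\qtq{and}
\theta_\lambda=\tsum\mu_j\frac{dk_j}{k_j}+\tsum\nu_j\frac{du_j}{u_j}-dw.
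$$
Since $\theta_\lambda\in\Omega'$, we have $w=g(u_1,\dots,u_p)$, where $g$ is definable over $L$ and $u_j\,\partial g/\partial u_j=\nu_j$.

Suppose that, say, $\nu_1\neq0$. Then $g(x,u_2,\dots,u_p)$ has derivative $\nu_1/x$ on an interval around $u_1$ with endpoints in $\dcl(L,u_2,\dots,u_p)$. By (\ref{anexp.thm}.1), $v(u_1)$ is not a value of this field, so the interval contains $[u_1,Nu_1]$ for every $N\in\N$. Transferring this to $\R$, we get one $\Ran$-definable family of functions that contains $\log|_{[1,N]}$ for every $N$. The solutions of $f'=1/x$, $f(1)=0$ in this family then define $\log$ on $[1,\infty)$ in $\Ran$, which is impossible.

Thus $\nu=0$, $w\in L$ and $\mu\in M$. If $\mu=0$, then $w=0$ and $\theta_\lambda=0$. So $\lambda\mapsto\mu$ is injective. \qed

\begin{say}[End of the proof]
Along almost every $\gamma$, a nonzero $f\in L$ is a nonzero Puiseux series. Let $\ord f$ be its order, viewed in the ultrapower of $\Q$. It depends only on $v(f)$. Set
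$$
N:=\{\mu\in\R^s:\tsum\mu_i\ord k_i=0\}.
$$
A Puiseux series is never asymptotic to a nonzero multiple of $\log t$, so $M\subset N$. By (\ref{ultra.lem}.3), $N\cap\R^r=0$. Hence
$$
l\leq\dim M\leq\dim N\leq s-r\leq l,
$$
and $M=N$ is a complement of $\R^r$ in $\R^s$.

Assume that $l>0$. Then $\ord k_s=\sum_{i\leq r}\lambda_i\ord k_i$ for some $\lambda\in\R^r$, and $\lambda\in\Q^r$ by (\ref{ultra.lem}.3). So $f:=k_s/\prod_{i\leq r}k_i^{\lambda_i}$ is a positive element of $L$ such that
$$
v(f)\neq0\qtq{and}\ord f=0.
\eqno{(*)}
$$
For every positive $f\in L$ satisfying $(*)$, the equality $M=N$ gives $f_1:=|\log f|\in L$. This element is infinitely large. Along almost every $\gamma$ it is bounded and $\geq1$. So $f_1$ satisfies $(*)$ too. Repeating this, we see that $L$ contains $f_1,\log f_1,\log\log f_1,\dots$. Their values are linearly independent over $\Q$, but $vL$ is finite dimensional.

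Therefore $l=0$ and $F\in K$. That is, there is an $\Ran$-definable function $g$, analytic on an open cell $C\in q$, that agrees with $F$ along almost every $\gamma$. By (\ref{ultra.lem}.2), $F=g$ on a nonempty open subset of $C$. By the identity principle, $F=g$ on $C$. \qed
\end{say}

\subsection*{Proof of Theorem~\ref{pb.thm}}{\ }

Only the sufficiency of (\ref{pb.thm}.1) needs proof, and we may assume that $n\geq2$.

In a polynomially bounded structure, each member of a definable family of germs at $0^+$ is either zero or asymptotic to some $ct^\alpha$, and only finitely many $\alpha$ occur \cite[5.2]{Mil94b}. Consider the wedges
$$
W_N:=\{(1,v_2,\dots,v_n):0<v_2<1/N,\ 0<v_{i+1}<v_i^N\mbox{ for }i\geq2\}.
$$
By induction on $n$, a definable function $h$ either vanishes on some $W_N$, or has a {\it leading term} $cv^\alpha$ with $c\neq0$ and $\alpha\in\R^{n-1}$. This means that $\sup_{W_N}|h/(cv^\alpha)-1|\to0$.

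Write $F(tv)=\sum F_k(v)t^k$. Each $F_k$ is definable and homogeneous of degree $k$. We prove by induction that $F_k$ agrees almost everywhere with a homogeneous polynomial $P_k$. Subtracting polynomials preserves the hypotheses. So we may assume that $F(tv)/t^k\to F_k(v)$ for $v$ outside a nowhere dense, definable cone $Z$.

\medskip

(Step \ref{pb.thm}.2) {\it $F_k$ is a polynomial on some open set.}

Assume that $F_k$ has a leading term $cv^\alpha$. There is a positive definable function $\eta(v)$ on a wedge such that $|F(tv)/t^k-F_k(v)|\leq|F_k(v)|/2$ for $0<t<\eta(v)$. For large $N$ we have $\eta\geq v_n^N$ on $W_N$.

Take integers $\mu_2\geq1$, $\mu_{i+1}>N\mu_i$ and $m>N\mu_n$. Then $F(t^m,t^{m+\mu_2},\dots,t^{m+\mu_n})$ has order $km+\langle\alpha,\mu\rangle$. By (\ref{pb.thm}.1), there is a $\beta=(\beta_1,\beta')\in\N^n$ such that
$$
km+\langle\alpha,\mu\rangle=|\beta|m+\langle\beta',\mu\rangle.
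$$
If $m$ is large compared to $\mu$, this forces $|\beta|=k$ and $\langle\alpha-\beta',\mu\rangle=0$. There are only finitely many such $\beta$, and the allowed $\mu$ do not lie in finitely many hyperplanes. So $\alpha=\beta'$ for some $\beta\in\N^n$ with $|\beta|=k$.

Replacing $F$ by $F-cx^\beta$ makes the leading term strictly smaller. Since there are finitely many monomials of degree $k$, after finitely many steps $F_k$ vanishes on a wedge. By homogeneity it then vanishes on an open set $O\neq\emptyset$.

\medskip

(Step \ref{pb.thm}.3) {\it If $F_k$ vanishes on $O$, then it vanishes almost everywhere.}

Almost every line through a fixed point of $O$ meets $Z$ in a finite set. Let $\ell(s)$ be any linear parametrization of such a line, and set $\phi(s):=F_k(\ell(s))$. Assume that $\phi(s)=0$ for $0<s\ll1$. By polynomial boundedness, for every $j$ there is an even $N$ such that
$$
\bigl|s^{-Nk}F\bigl(s^N\ell(s)\bigr)-\phi(s)\bigr|\leq|s|^j\qtq{for}0<|s|\ll1.
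$$
The first term is meromorphic at $s=0$, since $F$ is arc-analytic. It is $O(|s|^j)$ for $s>0$, hence also for $s<0$. Thus $\phi=O(|s|^j)$ for every $j$, and so $\phi(s)=0$ for small $s<0$ as well. By o-minimality, $F_k$ vanishes on the line outside a finite set. This completes the induction.

\medskip

(Step \ref{pb.thm}.4) {\it The series $\sum P_k$ converges to $F$.}

For $v$ outside a countable union of nowhere dense, definable sets, $\sum P_k(v)t^k$ is the Taylor series of $F(tv)$. By Baire's theorem, one of the closed sets $\{v:|P_k(v)|\leq j^{k+1}\mbox{ for all }k\}$ contains a box. Chebyshev's estimate, used in each variable, gives $|P_k|\leq C^{k+1}$ on the complex unit polydisc. So $\sum P_k$ is analytic on a ball around the origin. It equals $F$ on almost every diameter, hence everywhere by the identity principle. \qed

\subsection*{Proof of Theorem~\ref{ex.thm}}{\ }

We first construct analytic functions on infinite blow-ups of the plane, and then make them o-minimal by a small perturbation. The use of infinitely many blow-ups goes back to \cite{BMP91}. Set $B:=[-1,1]^2$.

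\begin{defn}
A function $f:B\to\R$ is {\it almost smooth} over a structure $\cR$ if, for every $r$, it is the sum of an $\cR$-definable function and a $C^r$ function.
\end{defn}

\begin{prop}\label{pert.prop}
Let $\cR$ be an o-minimal structure in a countable language, and let $(f_i)$ be an at most countable family of functions that are almost smooth over $\cR$. Let $\phi_j=(\phi_{ji})_i$ be a sequence that spans a dense subspace of $\prod_iC^\infty(B)$, and let $\epsilon_j>0$.

Then there are $\lambda_j\in[0,\epsilon_j]$ such that $\sum\lambda_j\phi_j$ converges, and the expansion of $\cR$ by the functions $f_i+\sum_j\lambda_j\phi_{ji}$ is o-minimal. It is polynomially bounded if $\cR$ is.
\end{prop}

This is a relative form of the theorems of Grigoriev and Le~Gal on generic smooth functions over the real field \cite{Gri05, LG10}. We prove it at the end. Taking the $\phi_j$ to be the monomials, we see that one almost smooth function becomes o-minimal after adding a suitable entire function. Such an addition preserves the other properties required in Theorem~\ref{ex.thm}. So it is enough to find almost smooth examples.

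\begin{say}[Approximation]\label{approx.say}
Let $Y$ be a second countable real analytic surface and $D=\sum k_iD_i$ a locally finite sum of closed, smooth analytic curves, with all $k_i$ even. Then $D$ has local equations with positive ratios. Since $H^1(Y,\cO_Y)=0$, it is the divisor of an analytic function $h$ \cite{Car57, Gra58}.

Fix a closed analytic embedding $Y\subset\R^N$ \cite{Gra58}, and call a function on $Y$ {\it entire} if it is the restriction of an entire function. We use the Whitney--Hoischen theorem, see \cite{Bur10}, in the following form. Given a locally finite family of compact sets $Q_i\subset Y$, integers $r_i$ and numbers $\delta_i>0$, every smooth function on $Y$ is within $\delta_i$ of a single entire function in every $C^{r_i}(Q_i)$. The words `close enough' refer to a choice of such data.
\end{say}

\begin{say}[Construction of $F_1$]
Set $\theta:=\sqrt2$ and $X_0:=(-2,2)^2$. Let $p_j\in X_j$ be the limit point of the curve $y=x^\theta$ as $x\to0^+$, and let $X_{j+1}$ be the blow-up of $p_j$. These are toric blow-ups. Set
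$$
Y:=\textstyle{\bigcup}_j\,(X_j\setminus p_j).
$$
The exceptional curves give a locally finite family of circles $D_j\subset Y$. Let $a_j,b_j$ be the orders of $x,y$ along $D_j$. Since $\theta$ is irrational, every nonconstant analytic arc germ in $X_0$ lifts to $Y$. Choose $h$ with divisor $\sum2j(a_j+b_j)D_j$.

Next we need a smooth bump around the curve $y=x^\theta$. Let $\beta_0(x,w)$ be the characteristic function of $1\leq w\leq2$. For $0<x<2$, let $\beta_j(x,w)$ be the average of $\beta_{j-1}(x,\cdot)$ over the interval with center $w$ and radius $(x/8)^{n_j}$. Here $1\leq n_1<n_2<\cdots$ are integers. The function $\beta_j$ is semialgebraic and $C^{j-1}$. Its derivatives of order $<j$ are $O(x^{-N_j})$, where $N_j$ depends only on $n_1,\dots,n_j$.

The limit $\beta$ of the $\beta_j$ is an average of the functions
$$
\beta_j\bigl(x,\ w+\tsum_{i>j}\tau_i(x/8)^{n_i}\bigr),\qquad|\tau_i|\leq1.
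$$
So $\beta$ is smooth, and the derivatives of $\beta-\beta_j$ of order $\leq j-2$ are $O(x^{n_{j+1}-N_j-j})$. Also, $\beta(x,3/2)=1$ and $\beta$ is supported in $2/3\leq w\leq7/3$. Set
$$
G:=x^{-1}\beta(x,y/x^\theta)\qtq{and}G_j:=x^{-1}\beta_j(x,y/x^\theta)
$$
for $x>0$, and extend them by zero. Let the $n_j$ grow so fast that the derivatives of $G-G_j$ of order $\leq j-2$ are $O(x^j)$.

The function $G$ is smooth on $Y$ and vanishes near every $D_j$. Let $A$ be an entire function close to $G/h$, and set $F:=hA$. It descends to an arc-analytic function on $X_0$ with $F(0)=0$, analytic outside the origin.

Put $\rho:=x^2+y^2$ and fix $r\geq2$. The vector fields $x\partial_x,y\partial_y$ are tangent to the $D_j$. Along $\bigcup_{j>r}D_j$, and away from $D_1,\dots,D_r$, the function $h$ is divisible by $(xy\rho)^r$. So for $|\alpha|\leq r$ the operator $g\mapsto\rho^{-r}\partial^\alpha(hg)$ has smooth coefficients outside $D_1\cup\dots\cup D_r$. Thus, if $A$ is close enough to $G/h$, then for every $r$
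$$
|\partial^\alpha(F-G)|\leq\rho^r\qtq{for}|\alpha|\leq r,\quad\mbox{outside a compact set }Y_r\subset Y.
$$
In particular $F$ is unbounded along $y=\frac32x^\theta$.

Let $\cR$ be generated by $x^\theta$ and by the restrictions of $F$ to the compact boxes with rational vertices in the toric charts of $Y$. Its language is countable, and it is o-minimal and polynomially bounded by \cite{Mil94b}.

Fix $r$ and choose $j\geq2$ such that $Y_{r+1}\subset X_j\setminus p_j$. Let $\kappa$ be a semialgebraic $C^r$ function on $X_j$ that equals 1 near $p_j$, and has small support, disjoint from $Y_{r+1}$. On this support $|x|,|y|\geq{\rm const}\cdot\rho$. So the derivatives of $\kappa$ of order $\leq r$ in $x,y$ are $O(\rho^{-r})$. On $B$ we have
$$
F=\bigl[(1-\kappa)F+\kappa G_{2r+2}\bigr]+\kappa\cdot(F-G_{2r+2}).
$$
The first summand is definable in $\cR$. The derivatives of order $\leq r$ of the second are $O(\rho)$, so it is $C^r$. Thus $F|_B$ is almost smooth over $\cR$. \qed
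\end{say}

\begin{say}[Construction of $F_2$]\label{F2.say}
Enumerate the pairs of coprime positive integers as $(a_i,b_i)$ for $i\geq1$. For each pair $(a,b)$ choose integers $a',b'$ with $ab'-a'b=1$. Glue the chart
$$
(t,c)\in\R\times\R^\times,\qquad x=t^ac^{a'},\quad y=t^bc^{b'}
$$
to $\R^2\setminus0$ along $(t\neq0)$. We get a surface $Y=(\R^2\setminus0)\sqcup\bigsqcup_iD_i$, where $D_i:=(t=0)$. It is Hausdorff, since $\log|y|/\log|x|$ tends to $b_i/a_i$ at the points of $D_i$. Every analytic arc germ that is not contained in a coordinate axis lifts to $Y$.

Set $k_i:=4ia_ib_i$. Choose $h$ whose divisor is $\sum k_iD_i$ plus twice the coordinate axes. Call a function {\it admissible} if it is $hA$ with $A$ entire. An admissible function vanishes on the axes, so it descends to an arc-analytic function on $\R^2$. It satisfies (\ref{pb.thm}.1), because $t^{ab}\R[[t]]\subset\R[[t^a,t^b]]$.

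Consider the neighborhoods
$$
N_i:=\{|\tau_i|\leq1\}\supset D_i,\qtq{where}\tau_i:=\eta_i^{-1}\,t\exp(c^2+c^{-2})\qtq{and}0<\eta_i<1.
$$
On $N_i$ we have $c^{\pm2}\leq\log(1/|t|)$. Hence, as $\eta_i\to0$, the set $N_i$ shrinks to the origin of $\R^2$, and $\log|y|/\log|x|\to b_i/a_i$ uniformly on it. So we can choose the $\eta_i$ successively such that the $N_i$ form a disjoint, locally finite family of closed subsets of $Y$.

Let $\chi$ be a smooth function, definable in $\R_{\exp}$, that equals 1 on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. Set $u:=c/\sqrt{1+c^2}$. For $E\in C^\infty(B)$ define
$$
T_iE:=\chi(\tau_i)\,t^{k_i}E(t,u),
$$
extended by zero outside $N_i$. The fields $x\partial_x,y\partial_y$ are constant combinations of $t\partial_t,c\partial_c$, and $|x|,|y|\geq{\rm const}\cdot|t|^{a_i+b_i}$ on $N_i$. So the derivatives of $T_iE$ of order $\leq i$ in $x,y$ are bounded by a constant times $|t|^{k_i-i(a_i+b_i)}$ times a power of $\log(1/|t|)$. Thus $T_iE$ is a $C^i$ function on $\R^2$, and $\|T_iE\|_{C^i}\leq C_i\|E\|_{C^i}$ for some $C_i$.

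If $g$ is smooth on $Y$, then
$$
hg=e+\tsum_iT_iE_i,\qtq{where}E_i:=\chi(2\tau_i)\,t^{-k_i}hg\qtq{and}e:=\bigl(1-\tsum_i\chi(2\tau_i)\bigr)hg.
\eqno{(\ref{F2.say}.1)}
$$
The closure of $N_i$ in the $(t,u)$-plane adds only the points $(0,0)$ and $(0,\pm1)$. A sequence in $N_i$ that tends to one of them leaves every compact subset of $Y$. So does a sequence in the support of $1-\sum\chi(2\tau_i)$ that tends to the origin of $\R^2$. Therefore, if $g$ is close enough to 0, then $e$ is smooth on $\R^2$ and the $E_i$ extend by zero to smooth functions on $B$. For each $i$ we can also make a prescribed $C^r$-norm of $E_i$ as small as we like.

Set $G:=x^{-1}\chi(y/x^{\sqrt2}-2)$ for $x>0$, and $G:=0$ otherwise. Then $G/h$ is smooth on $Y$. So is $(T_ip)/h$ for every monomial $p(t,u)$. Approximate $G/h$ by an entire function, and each $(T_ip)/h$ by a sequence of better and better ones. Applying (\ref{F2.say}.1) to the errors, we get admissible functions
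$$
F^{(0)}=G+e^{(0)}+\tsum_iT_iE_i^{(0)}\qtq{and}F^{(j)}=e^{(j)}+\tsum_iT_iE_i^{(j)}\quad(j\geq1).
$$
Here the $e^{(j)}$ are smooth on $\R^2$, each sum $\sum_iC_i\|E_i^{(j)}\|_{C^i}$ is finite, and the sequences $(E_i^{(j)})_i$ with $j\geq1$ span a dense subspace of $\prod_iC^\infty(B)$.

By Proposition~\ref{pert.prop} there are $\lambda_j$, as small as we like, such that $\R_{\exp}$ and the functions $E_i:=E_i^{(0)}+\sum\lambda_jE_i^{(j)}$ generate an o-minimal structure $\cR'$. Take the $\lambda_j$ so small that $F:=F^{(0)}+\sum\lambda_jF^{(j)}$ is admissible, $e:=e^{(0)}+\sum\lambda_je^{(j)}$ is smooth, and $\sum C_i\|E_i\|_{C^i}<\infty$. For every $r\geq1$,
$$
F=\bigl[G+\tsum_{i<r}T_iE_i\bigr]+\bigl[e+\tsum_{i\geq r}T_iE_i\bigr].
$$
The first summand is definable in $\cR'$ and the second is $C^r$. So $F|_B$ is almost smooth over $\cR'$. The case $r=1$ shows that $F$ is unbounded along $y=2x^{\sqrt2}$. \qed
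\end{say}

\subsection*{Further remarks}{\ }

\begin{rem}
If definability is not required, then the function $h$ of Paragraph~\ref{F2.say} already shows that monomial curves do not detect analyticity. It is admissible. It is not analytic at the origin, since a nonzero power series has order $O(a_i+b_i)$ along $D_i$.

By Theorem~\ref{pb.thm} and the growth dichotomy of \cite{Mil94a}, every o-minimal function with the properties of $F_2$ defines $\exp$. By Theorem~\ref{anexp.thm}, it is never definable in $\Rae$. We do not know whether Theorem~\ref{anexp.thm} holds for the Pfaffian closure of $\Ran$.
\end{rem}

\subsection*{Proof of Proposition~\ref{pert.prop}}{\ }

We use a Schanuel-type dimension count, in the manner of Ax and Hrushovski, together with standard part maps as in \cite{DL95}.

Let $X$ be the disjoint union of copies of $B$, one for each $i$. View the perturbed functions as one function $f:X\to\R$. After naming countably many constants, we have $f=g_r+h_r$ for every $r$, where $h_r$ is $C^r$ and $g_r$ is definable in $\cR$ without parameters on each box. From now on $\dcl$, $\dim$ and $d$ refer to $\cR$.

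For a finite set $S\subset X$, let $J^s(S)$ be the list of the derivatives of order $\leq s$ of $h=h_r$ at the points of $S$, where $r\gg s$. Let $e(S,s)$ be the length of this list. Changing $r$ changes $J^s(S)$ by a definable function of $S$, so $r$ plays no role. For a tuple $a$ set
$$
\delta(a,S,s):=\dim\bigl(a,S,J^s(S)\bigr)-e(S,s)\qtq{and}\delta(a):=\inf_{S,s}\delta(a,S,s).
$$
We use the same definitions in every ultrapower $K$ of $\R$, with $S\subset X(K)$. A tuple $a\in K^p$ is called {\it free} if $\delta(a)=p$.

\begin{say}[Choice of the $\lambda_j$]
Shrink the $\epsilon_j$ so that $\sum\epsilon_j\phi_j$ converges absolutely. We claim that, for almost all $(\lambda_j)$, the empty tuple is free in $\R$.

If it is not, then some $(S,J^s(S))$ lies in one of countably many definable sets $Z$ of dimension $<e:=e(S,s)$. By density, there are $e$ of the $\phi_j$ whose $s$-jets at $S$ are linearly independent. Fix $Z$, these $e$ indices and all the other $\lambda_j$. The remaining $e$ coefficients are then a $C^1$ function of $(S,J^s(S))\in Z$, so they lie in a null set. The claim follows by Fubini's theorem. We fix such $\lambda_j$.
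\end{say}

Fix a nontrivial ultrapower $\R^*$ of $\R$ indexed by $\N$. For $K=\R^{\mathcal U}$ set $K':=(\R^*)^{\mathcal U}$. This is again an ultrapower of $\R$, and first order properties of the pair $\R\subset\R^*$ hold for $K\subset K'$. Let $\cO\subset K'$ be the convex hull of $K$ and $\st:\cO\to K$ the standard part map.

\begin{lem}\label{st.lem}
Let $a$ be a tuple in $K'$ and $c$ a tuple in $\dcl(a)\cap\cO$. Then $\delta(a)\geq\delta(\st c)+\kappa$, where we can take
\begin{enumerate}
\item $\kappa=0$ always,
\item $\kappa=1$ if $\dcl(a)\not\subset\cO$, and
\item $\kappa=2$ if $\cR$ is polynomially bounded and $\dcl(a)$ contains $t,t'$ with $\st t=0$ and $0<t'<t^k$ for all $k$.
\end{enumerate}
\end{lem}

Proof. Fix $S,s$ and set $e:=e(S,s)$, $L:=\dcl(a,S,J^s(S))$, $R:=L\cap\cO$ and $\bar L:=\st R$.

Lift a maximal independent tuple of $\bar L$ to a tuple $u$ in $R$. Then $u$ is independent, and $\dcl(u)\subset\cO$, since definable functions are continuous at $\st u$. In case (3), $t\notin\dcl(u)$, and every positive element of $\dcl(u,t)$ exceeds a power of $t$. So in all cases $\dim L\geq\dim\bar L+\kappa$.

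Let $A$ be the product of copies of $R[x,y]$, one for each box that meets $S$. Taking $s$-jets at $S$ maps $A$ onto a finitely generated $R$-submodule that spans $L^e$. Since $R$ is a valuation ring, this module is free. Choosing a basis gives a surjection $\pi:A\to R^e$ that depends $L$-linearly on the $s$-jets at $S$.

Extend $\pi$ to polynomials over $\cO$ and take standard parts. We get a surjection $\bar\pi$ from polynomials over $K$ onto $K^e$, defined over $\bar L$. The ideal $\prod_{P\in S}{\mathfrak m}_{\st P}^{s+1}$ is generated by products of linear functions that lift to $\prod_{P\in S}{\mathfrak m}_P^{s+1}$, so $\bar\pi$ kills it. Thus $\bar\pi$ depends only on the $s'$-jets at $\bar S:=\st S$, where $s':=|S|(s+1)$.

For $r$ large, Kergin interpolation gives a polynomial with the same $s'$-jets as $h$ at any $|S|$ points of $B$, with degree and coefficients bounded independently of the points \cite{Ker80, MM80}. So there is such a polynomial $p$ for $S$, with coefficients in $\cO$. Then $\pi(p)\in R^e$, and the $s'$-jets of $\st p$ at $\bar S$ are $J^{s'}(\bar S)$.

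Hence $\bar\pi(\st p)=\st\pi(p)$ is a system of $e$ independent linear equations over $\bar L$ for $J^{s'}(\bar S)$. This gives
$$
\delta(\st c,\bar S,s')\leq\dim\bar L-e\leq\delta(a,S,s)-\kappa.\qed
$$

For $P=(P_1,P_2)\in X(K)$ define the {\it contact forms}
$$
\omega_{P,\alpha}:=d\bigl(\partial^\alpha h(P)\bigr)-\tsum_j\,\partial^{\alpha+e_j}h(P)\,dP_j\in\Omega_K.
$$
They do not depend on $r$, and $d\omega_{P,\alpha}=\sum_jdP_j\wedge\omega_{P,\alpha+e_j}$. Write $\omega_{S,s}$ for the list of those with $P\in S$ and $|\alpha|\leq s$. Then
$$
\delta(a,S,s)=\rank(da,dS,\omega_{S,s})-e(S,s).
$$

\begin{lem}\label{indep.lem}
If $a\in K^p$ is free, then the $da_i$ and all the $\omega_{P,\alpha}$ are linearly independent.
\end{lem}

Proof. Otherwise choose a minimal $S$ that supports a nontrivial relation
$$
\tsum\mu_i\,da_i+\tsum_{Q\in S}\tsum_\alpha\lambda_{Q,\alpha}\,\omega_{Q,\alpha}=0.
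$$
Since $a$ is free, the space of these relations has dimension $\leq2|S|$. So their orders are bounded by some $s$.

Let $\xi$ be a linear form on $\Omega_K$ that kills $da$ and $\omega_{S,s+1}$. Fix $P\in S$ and take a relation whose order at $P$ is maximal. Applying $d$ and contracting with $\xi$ gives the relation
$$
\tsum\xi(d\mu_i)\,da_i+\tsum\xi(d\lambda_{Q,\alpha})\,\omega_{Q,\alpha}+\tsum\lambda_{Q,\alpha}\,\xi(dQ_j)\,\omega_{Q,\alpha+e_j}=0.
$$
It has larger order at $P$ unless $\xi(dP_1)=\xi(dP_2)=0$. Thus $dS$ lies in the span of $da$ and $\omega_{S,s+1}$. These are dependent, so $\delta(a,S,s+1)<p$, a contradiction. \qed

\medskip

For a free $a\in K^p$ set $\cl(a):=\{c\in K:\delta(a,c)=p\}$. If $c\notin\cl(a)$, then $(a,c)$ is free. By Lemma~\ref{indep.lem}, $\delta(a,c,S,s)=p$ iff $dc$ and $dS$ lie in the span of $da$ and $\omega_{S,s}$. This description has three consequences. First, $\delta(a,c)=p$ for every tuple $c$ in $\cl(a)$. Second, $\cl(a)$ is closed under $\dcl$ and under $f$. Third, $\cl(a)\subset\cl(a,b)$ whenever $(a,b)$ is free.

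\begin{lem}\label{iso.lem}
Let $a'\in\cO^p$ and assume that $a:=\st a'$ is free in $K$. Then $a'$ is free in $K'$, $\cl(a')\subset\cO$, and $\st:\cl(a')\to\cl(a)$ is a bijection that preserves $f$ and the relations defined by parameter-free formulas of $\cR$.
\end{lem}

Proof. By (\ref{st.lem}.1), $a'$ is free. By (\ref{st.lem}.2), the field $\cl(a')$ lies in $\cO$, so $\st$ is injective on it. By (\ref{st.lem}.1) again, the image lies in $\cl(a)$.

Let $L\subset\cl(a')$ be the definable closure of a finite set, and choose $u$ as in the proof of Lemma~\ref{st.lem}. Since $\st$ is injective on $L$, we have $L=\dcl(u)$. Near $\st u$, definable functions are continuous and definable conditions are constant. So $\st$ preserves the relations of $\cR$. It commutes with the continuous function $h_r$, hence with $f$.

For surjectivity, assume that $\delta(a,c,S,s)=p$. Let $w:=(c,S)$ have $q$ entries, and write $J(w):=J^s(S)$. The tuple $b:=(a,w,J(w))$ has dimension $q$ less than its length. Expressing $q$ of its entries through the others gives a definable $C^1$ map $H$ of rank $q$, with values in $K^q$, such that $H(b)=0$. Differentiating, we get
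$$
H_a\,da+\bigl(H_w+H_JJ'(w)\bigr)dw+H_J\,\omega_{S,s}=0.
$$
By Lemma~\ref{indep.lem}, a row vector that kills the middle matrix also kills $H_a$ and $H_J$, hence $H_w$. So it is zero, and the middle matrix is invertible.

Extend $h$ to a neighborhood of each box. The implicit function theorem gives $w'$ such that $\st w'=w$ and $H(a',w',J(w'))=0$. The tuple $(a',w',J(w'))$ satisfies the same formulas of $\cR$ as $b$. Writing $w'=(c',S')$, we get $S'\subset X(K')$ and $\delta(a',c',S',s)=p$. Thus $c'\in\cl(a')$. \qed

\begin{say}[End of the proof]\label{end.say}
We claim that the bijection of Lemma~\ref{iso.lem} preserves the truth, in $K'$ and $K$, of every parameter-free formula of $(\cR,f)$. We use induction on the formula, for all $K$ and $a'$ at once. Only the passage from $\psi(x,y)$ to $\exists y\,\psi(x,y)$ needs an argument. The claim for $\psi$ implies the following.

\medskip

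(\ref{end.say}.1) {\it Let $a$ be free in $K$ and let $c$ be a tuple in $\cl(a)$. Then every boundary point of $W:=\{y\in K:\psi(c,y)\}$ is in $\cl(a)$.}

\medskip

Indeed, if a boundary point $y$ is not in $\cl(a)$, then $(a,y)$ is free. There is a $y'\in K'$ with $\st y'=y$ such that exactly one of $\psi(c,y)$ and $\psi(c,y')$ holds. Since $(c,y')$ lies in $\cl(a,y')$, this contradicts the claim for $\psi$.

By (\ref{end.say}.1), if $W$ is not empty, then it meets $\cl(a)$. To see this, note that $W$ contains either a boundary point, or an interval with endpoints in $\cl(a)\cup\{\pm\infty\}$. The same applies to $a'$ in $K'$. So on both sides witnesses can be found in the closures, and the claim follows for $\exists y\,\psi$. In particular (\ref{end.say}.1) holds for all formulas.

Now let $W\subset\R$ be definable in $(\cR,f)$ with parameters $b$. If its boundary is infinite, then $W(\R^*)$ has a boundary point $y\notin\R$. If $y$ is finite, add $\st y$ to $b$. The empty tuple is free in $\R$, so $b$ has a maximal free subtuple $a$, and $b$ lies in $\cl(a)$. By (\ref{end.say}.1), $y\in\cl(a)$, computed in $\R^*$. By Lemma~\ref{iso.lem} this set consists of finite elements, and $\st$ is injective on it. This is a contradiction, so $(\cR,f)$ is o-minimal.

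Finally assume that $\cR$ is polynomially bounded but $(\cR,f)$ is not. Then there is a positive definable germ $\phi$ at $0^+$ that is smaller than every power. Choose a free $a\in\R^p$ for its parameters as above, and a positive infinitesimal $t\in\R^*$. By (\ref{st.lem}.2), $(a,t)$ is free. By (\ref{end.say}.1), $\phi(t)\in\cl(a,t)$, so $\delta(a,t,\phi(t))=p+1$. This contradicts (\ref{st.lem}.3). \qed
\end{say}

\begin{thebibliography}{DMM94}

\bibitem[Ax71]{Ax71} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem[BM88]{BM88} E.~Bierstone and P.~D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem[BM90]{BM90} E.~Bierstone and P.~D. Milman, \emph{Arc-analytic functions}, Invent. Math. \textbf{101} (1990), 411--424.

\bibitem[BMP91]{BMP91} E.~Bierstone, P.~D. Milman and A.~Parusi\'nski, \emph{A function which is arc-analytic but not continuous}, Proc. Amer. Math. Soc. \textbf{113} (1991), 419--423.

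\bibitem[BMV15]{BMV15} E.~Bierstone, P.~D. Milman and G.~Valette, \emph{Arc-quasianalytic functions}, Proc. Amer. Math. Soc. \textbf{143} (2015); arXiv:1401.7683.

\bibitem[B{\l}o92]{Blo92} Z.~B{\l}ocki, \emph{Singular sets of separately analytic functions}, Ann. Polon. Math. \textbf{56} (1992), 219--225.

\bibitem[Bur10]{Bur10} M.~R. Burke, \emph{Approximation and interpolation by entire functions of several variables}, Canad. Math. Bull. \textbf{53} (2010), 11--22.

\bibitem[Car57]{Car57} H.~Cartan, \emph{Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes}, Bull. Soc. Math. France \textbf{85} (1957), 77--99.

\bibitem[Dri97]{Dri97} L.~van den Dries, \emph{$T$-convexity and tame extensions II}, J. Symbolic Logic \textbf{62} (1997), 14--34.

\bibitem[Dri98]{Dri98} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

\bibitem[DL95]{DL95} L.~van den Dries and A.~H. Lewenberg, \emph{$T$-convexity and tame extensions}, J. Symbolic Logic \textbf{60} (1995), 74--102.

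\bibitem[DMM94]{DMM94} L.~van den Dries, A.~Macintyre and D.~Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. \textbf{140} (1994), 183--205.

\bibitem[Dzh26]{Dzh26} R.~Dzhafarov, \emph{On subanalytic functions arc-continuous at a point}, arXiv:2612.21086.

\bibitem[Gra58]{Gra58} H.~Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

\bibitem[Gri05]{Gri05} A.~Grigoriev, \emph{On o-minimality of extensions of $\R$ by restricted generic smooth functions}, arXiv:math/0506109.

\bibitem[Ker80]{Ker80} P.~Kergin, \emph{A natural interpolation of $C^K$ functions}, J. Approx. Theory \textbf{29} (1980), 278--293.

\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Real analytic functions and monomial curves}, arXiv:2304.01338.

\bibitem[KK22]{KK22} W.~Kucharz and K.~Kurdyka, \emph{Analytic functions and Nash functions along curves}, preprint, 2022.

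\bibitem[Kur88]{Kur88} K.~Kurdyka, \emph{Ensembles semi-alg\'ebriques sym\'etriques par arcs}, Math. Ann. \textbf{282} (1988), 445--462.

\bibitem[Kur91]{Kur91} K.~Kurdyka, \emph{A counterexample to subanalyticity of an arc-analytic function}, Ann. Polon. Math. \textbf{55} (1991), 241--243.

\bibitem[LG10]{LG10} O.~Le Gal, \emph{A generic condition implying o-minimality for restricted $C^\infty$-functions}, Ann. Fac. Sci. Toulouse Math. \textbf{19} (2010), 479--492.

\bibitem[MM80]{MM80} C.~A. Micchelli and P.~Milman, \emph{A formula for Kergin interpolation in $\R^k$}, J. Approx. Theory \textbf{29} (1980), 294--296.

\bibitem[Mil94a]{Mil94a} C.~Miller, \emph{Exponentiation is hard to avoid}, Proc. Amer. Math. Soc. \textbf{122} (1994), 257--259.

\bibitem[Mil94b]{Mil94b} C.~Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic \textbf{68} (1994), 79--94.

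\end{thebibliography}

\end{document}
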